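# Heisenberg modules and local systems: a short proof

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives a short proof of Beilinson's theorem ([B] 4.5) that modules over a Heisenberg Lie algebra decompose over the moduli of de Rham local systems. The theorem is the case of a torus in his conjecture on Kac–Moody modules and chiral Hecke algebras.

Let $k$ be a field of characteristic zero, $F=k((t))$, $O=k[[t]]$. Let $L$ be a lattice with an integral symmetric bilinear form $c$, and $T^\vee$ the torus with character lattice $L$. This torus acts on the lattice vertex algebra $A$ of $(L,c)$, and the invariants form the Heisenberg vertex algebra. The twists of $A$ by $T^\vee$-local systems on $\operatorname{Spec}F$ form a family of chiral algebras over the moduli stack $\mathcal{LS}$. Let $\mathcal M$ be the category of modules over this family. Twisting leaves the invariants unchanged, so they act on the space of sections $\Gamma(M)$ of every $M\in\mathcal M$. Precise definitions are in 2.1 and 3.1.

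**Theorem.** *The functor $\Gamma$ is an equivalence between $\mathcal M$ and the category of Heisenberg modules of level $c$.*

The form $c$ may be odd or indefinite. It may also be degenerate, a case excluded in [B] (see 3.10 there).

The idea is as follows. An object of $\mathcal M$ carries an action of the gauge group $G=T^\vee(F)$. Its vertex operators fail to commute only because their products contain factors $\pm(z-w)^{c(\alpha,\beta)}$. But $\pm(t-w)^{c(\cdot,\beta)}$ is itself a gauge transformation. Multiplying each vertex operator by the corresponding gauge transformation gives commuting fields. These make our object an equivariant $\mathcal O$-module on $G$, which amounts to a vector space. A linear substitution turns the remaining datum, the connection form, into a Heisenberg action on that space.

*Remarks.* (i) The only earlier proof known to me is that of [B]. It constructs $A$ from a Heisenberg extension of a loop group, and identifies $A$-modules with representations of that extension by an argument going back to Dong ([D], see also [DLM]). It concludes with Kashiwara's lemma for twisted $\mathcal D$-modules on an ind-scheme. A footnote in [B] mentions another proof of the identification, due to Gaitsgory.

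None of these steps is needed here; in particular we never classify $A$-modules. Beyond the basics of vertex algebras, we quote three standard facts: the construction of $A$, the factorization of invertible Laurent series, and the fundamental theorem on Hopf modules.

(ii) Several ingredients have earlier sources. Borcherds [Bo] obtained $A$ by twisting a commutative algebra by a bicharacter, and Li [Li] realized it inside a smash product. Step 2.3(a) is a vertex analogue of the fact, due to Majid and to Bulacu, Panaite and Van Oystaeyen, that a Drinfeld twist does not change a smash product (see [JLPV]). The constancy of the family of twists, reproved in 3.2, is Beilinson's observation ([B] 3.11), and the torus $T^\vee\times T$ of his proof corresponds to our lattice $L\oplus L^\vee$. A lattice algebra of level zero describes twists in a similar way in [X] 3.2. For modules twisted by a single connection see [FL], [I].

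§1 recalls what we need about vertex operators. §2 shows that $G$-equivariant $A$-modules are the same as vector spaces. §3 adds the connection and proves the theorem.

## §1 Vertex operators

**1.1** Unless stated otherwise, spaces are super vector spaces over $k$, and morphisms and group actions are even. A *field* on $M$ is a linear map $M\to M((z))$. A *current* $x$ is a collection of even fields $x_\alpha(z)=\sum_n x_{\alpha,n}z^{-n-1}$, $\alpha\in L$, additive in $\alpha$. For currents $x,y$ and a symmetric form $c'$ on $L$, we write $\langle x,y\rangle=c'$ if
$$[x_{\alpha,m},y_{\beta,n}]=m\,c'(\alpha,\beta)\,\delta_{m+n,0}\quad\text{for all }\alpha,\beta,m,n.$$
This pairing is symmetric and biadditive where defined. A *Heisenberg module of level $c$* is a space with a current $h$ such that $\langle h,h\rangle=c$.

A *module* over a vertex algebra is a space $M$ with fields $Y(a,z)$, linear in $a$ and of the same parity as $a$, such that $Y(1,z)=1$ and the following holds ([FBZ] 5.1). For homogeneous $a,a'$ and $m\in M$, the series
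$$Y(a,z)Y(a',w)m,\qquad \pm Y(a',w)Y(a,z)m,\qquad Y(Y(a,z-w)a',w)m \tag{1.1.1}$$
are the expansions in $M((z))((w))$, $M((w))((z))$, $M((w))((z-w))$ of a single element of $M[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]$. The sign is given by the parities, and no further grading of $M$ is required. These are the chiral modules supported at the puncture of $\operatorname{Spec}F$, written in the coordinate $t$.

**1.2** We recall the lattice algebra ([K] 5.4, 5.5). Put $\mathfrak t=L\otimes k$. Choose a bimultiplicative map $\epsilon:L\times L\to\{\pm1\}$ with
$$\epsilon(\alpha,\beta)/\epsilon(\beta,\alpha)=(-1)^{c(\alpha,\beta)+c(\alpha,\alpha)c(\beta,\beta)}.$$
Then
$$A=\bigoplus_{\alpha\in L}A^\alpha,\qquad A^\alpha=\operatorname{Sym}(\mathfrak t\otimes t^{-1}k[t^{-1}])\,e^\alpha ,$$
and $A^\alpha$ has parity $c(\alpha,\alpha)$. There is a current $b$ with $\langle b,b\rangle=c$. For $n<0$ the operator $b_{\alpha,n}$ is multiplication by $\alpha\otimes t^n$, and for $n\ge0$ one has $b_{\alpha,n}e^\beta=\delta_{n,0}\,c(\alpha,\beta)e^\beta$.

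The field of the vector $b_{\alpha,-1}e^0$ is $b_\alpha(z)$, and the field of $e^\alpha$ is
$$V_\alpha(z)=e_\alpha\, z^{b_{\alpha,0}}\exp\Big(\sum_{n>0}b_{\alpha,-n}\frac{z^n}{n}\Big)\exp\Big(-\sum_{n>0}b_{\alpha,n}\frac{z^{-n}}{n}\Big). \tag{1.2.1}$$
Here $e_\alpha(pe^\beta)=\epsilon(\alpha,\beta)\,pe^{\alpha+\beta}$ for $p$ in the symmetric algebra. This is the algebra of [B] written in the coordinate $t$.

Put $r_{\alpha\beta}(x)=\epsilon(\alpha,\beta)x^{c(\alpha,\beta)}$. This is multiplicative in $\alpha$ and in $\beta$, and
$$r_{\alpha\beta}(x)=(-1)^{c(\alpha,\alpha)c(\beta,\beta)}\,r_{\beta\alpha}(-x). \tag{1.2.2}$$
Formula (1.2.1) gives
$$V_\alpha(x)e^\beta=r_{\alpha\beta}(x)\,(1+x\,b_{\alpha,-1}+\cdots)\,e^{\alpha+\beta}. \tag{1.2.3}$$
Taking $\beta=-\alpha$, we see that the $e^\alpha$ generate $A$.

We also write $b$ and $V_\alpha$ for the corresponding fields on any $A$-module. The commutator formula gives $\langle b,b\rangle=c$ and
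$$[b_{\alpha,n},V_\beta(z)]=c(\alpha,\beta)z^nV_\beta(z). \tag{1.2.4}$$

**1.3 Lemma.** *On any $A$-module $M$ the series*
$$V_{\alpha,\beta}(z,w):=r_{\alpha\beta}(z-w)^{-1}V_\alpha(z)V_\beta(w),$$
*expanded in $M((z))((w))$, maps $M$ to $M[[z,w]][z^{-1},w^{-1}]$. One has*
$$V_{\alpha,\beta}(z,w)=V_{\beta,\alpha}(w,z),\qquad V_{\alpha,\beta}(z,z)=V_{\alpha+\beta}(z),\qquad \partial_zV_{\alpha,-\alpha}(z,w)|_{z=w}=b_\alpha(w).$$

*Proof.* Take the element representing (1.1.1) for $a=e^\alpha$, $a'=e^\beta$, and divide it by $r_{\alpha\beta}(z-w)$. By (1.2.3) the third expansion of the quotient is
$$Y\big((1+(z-w)b_{\alpha,-1}+\cdots)e^{\alpha+\beta},w\big)m.$$
So the quotient has no pole along $z=w$, and the last two formulas hold. Its first expansion is $V_{\alpha,\beta}(z,w)m$. By (1.2.2) its second expansion is $V_{\beta,\alpha}(w,z)m$. $\square$

## §2 Gauging away the level

**2.1** Let $G=T^\vee(F)$. For a commutative $k$-algebra $R$, a point $g\in G(R)$ is a homomorphism $L\to R((t))^\times$, $\alpha\mapsto g_\alpha(t)$. An action of $G$ on $M$ is an $R$-linear action of $G(R)$ on $R\otimes M$, functorial in $R$.

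Let $L^\vee$ be the dual lattice and $\mathfrak t^\vee=L^\vee\otimes k$. Locally on $\operatorname{Spec}R$, every $g$ factors uniquely as
$$g=t^\lambda\cdot\exp\Big(\sum_{n<0}x_nt^n\Big)\cdot a\cdot\exp\Big(\sum_{n>0}x_nt^n\Big). \tag{2.1.1}$$
Here $\lambda\in L^\vee$, $a\in T^\vee(R)$, $x_n\in\mathfrak t^\vee\otimes R$, and the $x_n$ with $n<0$ are nilpotent and almost all zero (see [CC]).

Thus $G=J\times K$. The first two factors of (2.1.1) form the ind-finite group $J$, and the last two form the affine group scheme $K=T^\vee(O)$. The Hopf algebra of distributions on $J$ is
$$U=k[L^\vee]\otimes\operatorname{Sym}(\mathfrak t^\vee\otimes t^{-1}k[t^{-1}]),$$
and $\mathcal O(J)=U^*$. Representations of $J$ are $U$-modules, and discrete $\mathcal O(J)$-modules are $U$-comodules. Representations of $K$ are $\mathcal O(K)$-comodules.

For a $G$-module $M$ we put, as in [B] (4.4.1),
$$\Gamma(M):=(M^K)_{G/K},$$
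the $J$-coinvariants of the $K$-invariants.

**2.2** In this subsection spaces are ungraded. A discrete $\mathcal O(G)$-module with a $G$-action is *equivariant* if $gfg^{-1}=f(g\,\cdot)$ for all functions $f$ and points $g$.

**Lemma.** *$\Gamma$ is an equivalence from equivariant $\mathcal O(G)$-modules to vector spaces.*

*Proof.* A Hopf module over a Hopf algebra $H$ is an $H$-module $M$ with a coaction $\rho:M\to H\otimes M$ such that $\rho(xm)=\Delta(x)\rho(m)$. The fundamental theorem on Hopf modules ([S] 4.1.1) says that $N\mapsto H\otimes N$ is an equivalence from vector spaces to Hopf modules.

Take $H=\mathcal O(K)\otimes U$. Multiplication by functions on $K$, together with the action of $J$ composed with inversion, is an $H$-module structure. The action of $K$, together with multiplication by functions on $J$, is an $H$-comodule structure. The equivariance conditions for $K$ and $J$ are the Hopf module conditions for $\mathcal O(K)$ and $U$. So equivariant $\mathcal O(G)$-modules are the same as Hopf modules over $H$.

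For $M=H\otimes N$ one has $M^K=U\otimes N$, hence $\Gamma(M)=N$. $\square$

**2.3** Let $\mathcal E$ be the category of $A$-modules with an action of $G$ such that
$$g\,V_\alpha(z)\,g^{-1}=g_\alpha(z)V_\alpha(z)\qquad\text{for all }R\text{ and }g\in G(R). \tag{2.3.1}$$

**Proposition.** *$\Gamma$ is an equivalence from $\mathcal E$ to super vector spaces.*

*Proof.* (a) *Commuting fields.* Let $M\in\mathcal E$ and $\beta\in L$. For every $n$, the map $\alpha\mapsto r_{\alpha\beta}(t-w)$ is a point of $G(k[w]/w^n)$. The actions of these points form a series $\Phi_\beta(w)\in\operatorname{End}(M)[[w]]$.

One has $\Phi_0=1$ and $\Phi_\alpha(w)\Phi_\beta(w)=\Phi_{\alpha+\beta}(w)$. Since $G$ is commutative, the coefficients of these series commute with $G$ and with each other. By (2.3.1),
$$\Phi_\beta(w)V_\alpha(z)=r_{\alpha\beta}(z-w)\,V_\alpha(z)\Phi_\beta(w),$$
where $r_{\alpha\beta}(z-w)$ is expanded in non-negative powers of $w$.

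Define fields
$$W_\alpha(z):=\Phi_\alpha(z)V_\alpha(z).$$
Moving $\Phi_\beta(w)$ to the left gives
$$W_\alpha(z)W_\beta(w)=\Phi_\alpha(z)\Phi_\beta(w)\,V_{\alpha,\beta}(z,w).$$
By 1.3 the right side is symmetric under $(\alpha,z)\leftrightarrow(\beta,w)$, and its value at $w=z$ is $W_{\alpha+\beta}(z)$. So the coefficients of all the $W_\alpha$ commute, with no signs, and
$$W_0=1,\qquad W_\alpha(z)W_\beta(z)=W_{\alpha+\beta}(z),\qquad g\,W_\alpha(z)\,g^{-1}=g_\alpha(z)W_\alpha(z). \tag{2.3.2}$$

(b) *Full faithfulness.* The coefficients of the $W_\alpha$ generate a commutative algebra of operators on $M$. Let $B$ be its quotient by the annihilator of a finite set of vectors. Then $W_\alpha(z)\in B((z))$, and by (2.3.2) the collection $(W_\alpha)$ is a point of $G(B)$. Evaluating functions at these points makes $M$ a discrete $\mathcal O(G)$-module, on which $W_\alpha(z)$ is multiplication by the function $g\mapsto g_\alpha(z)$. The last formula in (2.3.2) says that this module is equivariant.

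Consider a linear map between two objects of $\mathcal E$, not necessarily even, that commutes with $G$. It commutes with the $\Phi_\alpha$. Hence it commutes with the $V_\alpha$ if and only if it commutes with the $W_\alpha$, that is, if and only if it is $\mathcal O(G)$-linear. By 2.2, $\Gamma$ identifies such maps with all linear maps between the spaces of sections.

It remains to match parities. Let $p\in T^\vee(k)$ be the character $\alpha\mapsto(-1)^{c(\alpha,\alpha)}$. The product of $p$ and the parity involution commutes with $G$ and the $V_\alpha$, and it induces the parity involution on $\Gamma$. So even maps correspond to even maps. Since the $e^\alpha$ generate $A$, the functor $\Gamma$ is fully faithful on $\mathcal E$.

(c) *An object with $\Gamma=k$.* Let $\tilde A$ be the lattice algebra of $L\oplus L^\vee$ for the form and cocycle
$$\tilde c(\alpha+\lambda,\beta+\mu)=c(\alpha,\beta)+\lambda(\beta)+\mu(\alpha),\qquad \tilde\epsilon(\alpha+\lambda,\beta+\mu)=\epsilon(\alpha,\beta)(-1)^{\lambda(\beta)}.$$
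It contains $A$, so it is an $A$-module. Let the factors of (2.1.1) act as follows:

- $t^\lambda$ is the shift $qe^y\mapsto qe^{y-\lambda}$, for $q$ in the symmetric algebra;
- $a\in T^\vee$ multiplies $qe^{\alpha+\mu}$ by $\alpha(a)$;
- $\exp(\sum x_nt^n)$ acts as $\exp(\sum b_{x_n,n})$, with $b$ extended linearly.

The exponentials make sense: for $n<0$ the $x_n$ are nilpotent, and for $n>0$ the operators $b_{x_n,n}$ are annihilation operators. All these operators commute, because $L^\vee$ is isotropic. So $G$ acts on $\tilde A$.

We check (2.3.1). For $a\in T^\vee$ it holds because $V_\alpha$ has degree $\alpha$. For the exponentials it follows from (1.2.4) for $\tilde A$, which reads $[b_{x,n},V_\alpha(z)]=x(\alpha)z^nV_\alpha(z)$ for $x\in\mathfrak t^\vee$. Conjugation by $t^\lambda$ multiplies the factor $z^{b_{\alpha,0}}$ of (1.2.1) by $z^{\lambda(\alpha)}$ and fixes the other factors. Thus $\tilde A\in\mathcal E$.

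The $T^\vee$-invariants of $\tilde A$ are spanned by the $qe^\mu$ with $\mu\in L^\vee$. The operators $b_{x,n}$ with $x\in\mathfrak t^\vee$, $n>0$, are the derivatives with respect to the variables $\mathfrak t\otimes t^{-n}$. Therefore
$$\tilde A^K=\operatorname{Sym}(\mathfrak t^\vee\otimes t^{-1}k[t^{-1}])\otimes k[L^\vee].$$
This is a free $U$-module with one even generator, so $\Gamma(\tilde A)=k$. Hence $\Gamma(\tilde A\otimes N)=N$ for every space $N$, and $\Gamma$ is essentially surjective. $\square$

## §3 The universal twist

**3.1** We recall the definitions of [B] 4.2–4.4. Let $\mathcal C$ be the ind-scheme of connections on the trivial $T^\vee$-torsor over $\operatorname{Spec}F$. An $R$-point $\nu$ of $\mathcal C$ is a collection $\nu_\alpha(t)\in R((t))$, additive in $\alpha$. The group $G$ acts by $\nu_\alpha\mapsto\nu_\alpha+\partial_t\log g_\alpha$, and $\mathcal{LS}=\mathcal C/G$. A discrete $\mathcal O(\mathcal C)$-module is the same as a space with a current $\nu$ such that $\langle\nu,\nu\rangle=0$.

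The functions on the torsor with connection $\nu$ form the differential algebra
$$\bigoplus_\alpha R((t))\,s^\alpha,\qquad s^\alpha s^\beta=s^{\alpha+\beta},\qquad \partial s^\alpha=\nu_\alpha s^\alpha .$$
The *twist* of $A$ is the chiral algebra of $T^\vee$-invariants in the tensor product of this algebra with $A$:
$$A_\nu=\bigoplus_\alpha R((t))\,s^\alpha\otimes A^\alpha .$$
A gauge transformation $g$ identifies $A_{\nu+\partial\log g}$ with $A_\nu$ by $s^\alpha\mapsto g_\alpha s^\alpha$. Other sign conventions replace $\nu$ by $-\nu$ or $g$ by $g^{-1}$, and do not affect the theorem.

An object $M$ of $\mathcal M$ is a discrete $\mathcal O(\mathcal C)$-module with compatible actions of $G$ and of the family $A_\nu$. The summand $\alpha=0$ of $A_\nu$ is independent of $\nu$ and fixed by $G$. Its Heisenberg current $h$ therefore commutes with $G$ on $M$, and makes $\Gamma(M)$ a Heisenberg module of level $c$.

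**3.2** Say that a current $x$ on a $G$-module is *of connection type* if
$$g\,x_\alpha(z)\,g^{-1}=x_\alpha(z)+\partial_z\log g_\alpha(z).$$

**Lemma.** *An object of $\mathcal M$ amounts to an object of $\mathcal E$ with a current $\nu$ of connection type that commutes with $A$ and satisfies $\langle\nu,\nu\rangle=0$. In these terms $h=b-\nu$.*

*Proof.* Let $P=\bigoplus P^\alpha$ be the lattice algebra of $L$ with zero form and trivial cocycle. Denote its current by $\nu$ and its generators by $s^\alpha$. It is a commutative differential algebra, $\partial s^\alpha=\nu_{\alpha,-1}s^\alpha$, and $P^0$ is the free differential algebra on the $\nu_{\alpha,-1}$ for $\alpha$ in a basis of $L$. So an $R$-point of $\mathcal C$ is a differential homomorphism $P^0\to R((t))$, and the corresponding twist is
$$R((t))\otimes_{P^0}\mathbb A,\qquad\text{where}\quad \mathbb A:=\bigoplus_\alpha P^\alpha\otimes A^\alpha\subset P\otimes A.$$

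The current of the second factor of $P\otimes A$ is $h$. Put $b:=\nu+h$. Then $\langle b,b\rangle=c$ and $\langle b,\nu\rangle=0$. Multiplying the formulas (1.2.1) for $P$ and for $A$, we find that the field of $s^\alpha\otimes e^\alpha$ is given by (1.2.1) with this current $b$.

The passage from $(\nu,h)$ to $(\nu,b)$ is an invertible linear change of the polynomial variables of $\mathbb A$. It therefore gives an isomorphism of vertex algebras $P^0\otimes A\simeq\mathbb A$ that sends $e^\alpha$ to $s^\alpha\otimes e^\alpha$. Consequently the family $A_\nu$ is constant, and an action of it is an $\mathcal O(\mathcal C)$-linear action of $A$.

Compatibility of the $G$-action with the $\mathcal O(\mathcal C)$-action says that $\nu$ is of connection type. Compatibility with the action of the family can be checked on the generators $s^\alpha\otimes e^\alpha$. These are multiplied by $g_\alpha$, so the condition is (2.3.1). $\square$

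**3.3 Theorem.** *The functor $\Gamma$ is an equivalence between $\mathcal M$ and the category of Heisenberg modules of level $c$.*

*Proof.* (a) We first construct a current of connection type on every $M\in\mathcal E$ that commutes with $A$. By (2.3.1), conjugation by $g$ multiplies $V_{\alpha,-\alpha}(z,w)$ by $g_\alpha(z)/g_\alpha(w)$. So by 1.3 the current $b$ is of connection type.

Let $\xi_{\alpha,n}$ be the action of $c(\alpha,\cdot)\,t^n\in\operatorname{Lie}G$. A given vector is killed by $\xi_{\alpha,n}$ for large $n$, since $M$ is an $\mathcal O(K)$-comodule. So $\xi$ is a current, and it commutes with $G$. Differentiating (2.3.1) and the definition of connection type gives
$$[\xi_{\alpha,n},V_\beta(z)]=c(\alpha,\beta)z^nV_\beta(z),\qquad \langle\xi,x\rangle=c\quad\text{for every }x\text{ of connection type}.$$

Put $u:=b-\xi$. It is of connection type. By (1.2.4) it commutes with the $V_\beta$, hence with $A$. Therefore
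$$\langle u,u\rangle=\langle u,b\rangle-\langle u,\xi\rangle=-c.$$

(b) Let $\nu$ be any current on $M$, and put $\eta:=u-\nu$. By (a), $\nu$ is of connection type and commutes with $A$ if and only if $\eta$ commutes with both $G$ and $A$. In that case $\eta$ commutes with $\xi$ and $b$, hence with $u$. Since $\nu=u-\eta$ and $\langle u,u\rangle=-c$, we get
$$\langle\nu,\nu\rangle=0\iff\langle\eta,\eta\rangle=c.$$
By 3.2, $\mathcal M$ is thus the category of pairs $(M,\eta)$, where $M\in\mathcal E$ and $\eta$ is a current with $\langle\eta,\eta\rangle=c$ whose coefficients are endomorphisms of $M$ in $\mathcal E$.

(c) By 2.3 we have $M\simeq\tilde A\otimes N$ with $N=\Gamma(M)$, and the endomorphisms of $M$ in $\mathcal E$ are the operators $1\otimes\varphi$ with $\varphi$ an even endomorphism of $N$. A series of such operators is a field on $M$ if and only if it is a field on $N$. So $(M,\eta)\mapsto(\Gamma(M),\eta)$ is an equivalence from $\mathcal M$ to Heisenberg modules of level $c$.

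Finally, $h=b-\nu=\eta+\xi$. The current $\xi$ induces zero on $\Gamma(M)$, because $G$ acts trivially there. Hence $\eta$ and $h$ define the same Heisenberg action on $\Gamma(M)$, and our equivalence is the functor of 3.1. $\square$

*Remark.* The inverse functor is explicit. It sends a Heisenberg module $(N,\eta)$ to $\tilde A\otimes N$, with $A$ and $G$ acting on the first factor and with connection form $\nu=(b-\xi)\otimes1-1\otimes\eta$.
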